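\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bp}{\bar\phi}

\title{\bf Optimal bounds on gapped continuum\\ Kaluza-Klein spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all warped five-dimensional backgrounds whose superpotential is nowhere
steeper than that of the linear dilaton. This class contains the gapped continuum
model of Meg\'ias and Quir\'os and its piecewise approximation. We give a necessary
and sufficient condition for a mass gap $m_g$, and show that gauge bosons, fermions
and the graviton then have a zero mode, a continuum, and no other state. Our main
result is a bound on the continuum that does not depend on the warp factor. At
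momentum $p$, the spectral function of the self-energy on the ultraviolet brane is at
most $C\sqrt{(p-m_g)/(p+m_g)}$ times its AdS$_5$ value. For momenta far below the
curvature scale, $C=8/(\pi[J_0(\frac12)-J_1(\frac12)]^2)\simeq5.25$ for gauge bosons
and $C\simeq7.99$ for the graviton. The bound is optimal at every momentum, and no
finite bound survives if any steeper superpotential is allowed. It excludes narrow
resonances of Kaluza-Klein strength and limits the excess in partonic cross sections
throughout the class. We also obtain in closed form the Green's functions of gauge
bosons, fermions, graviton, radion and Higgs boson in one smooth background of the
class.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The Standard Model (SM) accounts for the collider data gathered so far, but it does
not explain why the electroweak scale lies so far below the Planck scale. A warped
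extra dimension~\cite{RS} generates this hierarchy from geometry. In its simplest
form it also predicts towers of Kaluza-Klein (KK) resonances, which have not been
observed.

One response is to replace the towers by continua that start at a TeV threshold.
Meg\'ias and Quir\'os~\cite{MQ} built a five-dimensional (5D) model in which this
happens for every bulk field. Its geometry interpolates between AdS$_5$ in the
ultraviolet (UV) and a linear dilaton in the infrared (IR). They determined the mass
gaps, computed the Green's functions numerically, and found smooth excesses in cross
sections in place of bumps. Those findings refer to one superpotential. The gap
only depends on the far IR behavior of the metric, while a resonance can be produced
at any intermediate depth. A gapped continuum therefore does not by itself imply the
absence of narrow peaks.

In this paper we replace that example by a general statement. We consider every
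background whose superpotential is nowhere steeper than the linear dilaton one, and
call it \emph{subcritical}. Let $R(p)$ be the spectral function of the UV-brane
self-energy, in units of its value in pure AdS$_5$. We prove that
\be
R(p)\le C_\alpha\sqrt{\frac{p-m_g}{p+m_g}}\,,\qquad
C_\alpha=\frac{8}{\pi\alpha\left[J_{\frac{\alpha-1}{2}}(\frac\alpha2)
-J_{\frac{\alpha+1}{2}}(\frac\alpha2)\right]^2}\,,
\label{eq:intro}
\ee
where $\alpha=1$ for gauge bosons, $\alpha=3$ for the graviton and $\alpha=2c_\psi$
for a fermion with bulk mass parameter $c_\psi>0$. This is the form for $p$ much
smaller than the UV curvature scale; the exact inequality is Eq.~(\ref{eq:main}). The
right-hand side cannot be lowered at any $p$, and the limit on the steepness cannot
be relaxed. The proof confines the full complex self-energy to a disc, which lets us
bound cross sections as well.

Gapped continua have a long history. They appear in holographic descriptions of
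unparticles~\cite{CMT,FPV1,FPV2}, in composite Higgs models~\cite{CN} and in dark
matter models~\cite{CDM}. The critical exponent that produces them was identified in
Refs.~\cite{GKN,CGQ}. After Ref.~\cite{MQ}, analytical Green's functions were obtained
for the pure linear dilaton~\cite{CLD} and, in the gauge sector, for AdS$_5$ glued to a
linear dilaton~\cite{AGF}; see also Refs.~\cite{FMQ,Review}. Smooth metrics chosen by
ansatz had been solved for matter fields in Ref.~\cite{FPV2}. These calculations of
spectral functions treat particular backgrounds, and we know of no earlier bound
that is uniform in the geometry.

Our method also has precedents. We use an energy function of Sonin type and a variant
of Weyl's circles. Visser~\cite{Visser} bounded Bogoliubov coefficients by the total
variation of a frequency, and our Eq.~(\ref{eq:imr}) is an estimate of that kind.
Spectral densities for monotone coefficients were estimated in Refs.~\cite{BX,KLS},
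with constants that depend on the coefficient. The new step here is to carry the
estimate through the classically forbidden region by means of the null energy
condition, without losing optimality. The solvable background of
Sec.~\ref{sec:solvable} is the critical member of a family of superpotentials studied
by Cox and Gherghetta~\cite{CG}. We claim no novelty for that background, and use it
to obtain the continuum propagators of all five sectors.

The paper is organized as follows. Sec.~\ref{sec:background} defines the class of
backgrounds and computes the gap. Sec.~\ref{sec:green} determines the spectrum and
proves the bounds and their optimality. Sec.~\ref{sec:solvable} treats the solvable
model. Consequences for cross sections are drawn in Sec.~\ref{sec:pheno}, and we
conclude in Sec.~\ref{sec:conclusions}.

\section{The gravitational background}
\label{sec:background}

We follow the conventions of Ref.~\cite{MQ}. The bulk Lagrangian is
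$-\mathcal R/2\kappa^2+\frac12(\partial\phi)^2-V(\phi)$, and the metric is
\be
ds^2=e^{-2A}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2
=e^{-2A}\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right).
\ee
A prime is a derivative with respect to the argument, and a dot is $d/dz$. The UV
brane sits at $y=0$, or $z=z_0$, where $A=0$. The space ends at $y=y_s$. A tensionless
IR brane at $z=z_1$ may carry the Higgs potential, and does not affect the background.
In terms of $\bp=\kappa\phi/\sqrt3$ and the rescaled superpotential $U=\kappa^2W/6$,
the field equations are~\cite{DFGK}
\be
A'=U(\bp)\,,\qquad \bp'=U'(\bp)\,,\qquad
V=\frac{6}{\kappa^2}\left(\frac14U'^2-U^2\right).
\ee
We denote by $\bar v_0$ the value of $\bp$ on the UV brane, and define
\be
a=\dot A=e^{-A}U\,,\qquad \beta=\frac{U'}{U}\,,\qquad
\epsilon=\frac{A''}{A'^2}=\beta^2\,,\qquad k_0=a(z_0)\,.
\ee
It follows that
\be
\dot a=-(1-\epsilon)\,a^2\,.
\label{eq:adot}
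\ee
AdS$_5$ has $\epsilon=0$, and the linear dilaton $U\propto e^{\bp}$ has $\epsilon=1$.

A background is \emph{subcritical} if
\be
a>0\,,\qquad 0\le\epsilon\le1\qquad\text{for }z_0\le z<\infty\,.
\label{eq:sub}
\ee
Jumps in $\epsilon$ are allowed. The lower inequality on $\epsilon$ is the null energy
condition, and it holds for any number of canonical scalars. The upper one is our only
real assumption. Every superpotential with $U>0$ and $0<\beta\le1$ on
$[\bar v_0,\infty)$ qualifies, the range of $z$ being infinite because
$dz=d\bp/(\beta a)\ge d\bp/k_0$. The class contains $U=k(1+e^{\bp})$ of
Ref.~\cite{MQ}, the backgrounds of Refs.~\cite{CLD,AGF}, and the metric
$e^{A}\propto z\,e^{\rho z}$ of Refs.~\cite{FPV1,FPV2}.

The assumption can be read off from the bulk potential. For $V<0$ and $\beta>0$ one has
$\beta<2$ and
\be
\beta\beta'=(4-\beta^2)\left(\beta-\frac{V'}{2V}\right).
\ee
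Suppose that $V'/V\le2$ everywhere, and that $\beta>1$ at some point. Then $\beta$
increases from there on, $a$ grows exponentially with $\bp$, and the space ends at
finite $z$. So for a potential that is nowhere steeper than $e^{2\bp}$, any such flow
that reaches $z=\infty$ is subcritical.

By Eq.~(\ref{eq:adot}), $a$ decreases to a limit $\rho\ge0$. Since
$d\log a/d\bp=\beta-1/\beta$, in the single-field case this limit is
\be
\rho=k_0\exp\left[-\int_{\bar v_0}^\infty\left(\frac1\beta-\beta\right)d\bp\right].
\label{eq:rho}
\ee
We will see that there is a gap if and only if $\rho>0$, that is, if and only if the
integral converges. Having the critical exponent asymptotically is not sufficient:
$\beta\simeq1-\bp^{-n}$ gives a gap only for $n>1$. For $U=k(1+e^{\bp})$, where
$ky_s=e^{-\bar v_0}$, Eq.~(\ref{eq:rho}) gives $\rho=e^{-ky_s}/y_s$, as in
Ref.~\cite{MQ}.

\section{Holographic Green's functions}
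\label{sec:green}

The profiles of massless gauge bosons, fermions and the graviton~\cite{MQ} all obey
\be
\partial_z(w\,\dot f)+p^2w f=0\,,\qquad w=e^{-\alpha A}\,,\qquad
b\equiv-\frac{\dot w}{w}=\alpha a\,,
\label{eq:eom}
\ee
with $\alpha=1$, $2c_\psi$ and $3$, respectively. For a fermion with bulk mass
$\mp c_\psi A'$ and $c_\psi>0$, the chirality that has a zero mode is $e^{-c_\psi A}f$.
The boundary condition is $\dot f(z_0)=0$. We work at tree level and include no brane
kinetic terms. In a subcritical background
\be
-\frac{b^2}{\alpha}\le\dot b\le0\,,\qquad b(z_0)=\alpha k_0\,,\qquad
b(\infty)=2m_g\,,\qquad m_g\equiv\frac{\alpha\rho}{2}\,.
\ee
For $p>m_g$ we will use the abbreviations
\be
q=\sqrt{p^2-m_g^2}\,,\qquad \tau=\sqrt{\frac{p-m_g}{p+m_g}}\,.
\ee

\subsection{The spectrum}

The function $\psi=\sqrt w f$ solves a Schr\"odinger equation with potential
$b^2/4-\dot b/2$. The first term has bounded variation and tends to $m_g^2$, and the
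second is integrable. For such potentials the following facts are
standard~\cite{Weidmann,HS,Eastham}. The essential spectrum is $[m_g^2,\infty)$, and the
spectrum is purely absolutely continuous in $(m_g^2,\infty)$. For $p>m_g$, the limit
from $\im p^2>0$ of the normalizable solution is the outgoing wave, which has
$\dot\psi/\psi\to iq$ as $z\to\infty$.

It remains to look for states at or below the threshold. The Hamiltonian is
$Q^\dagger Q\ge0$, with $Q=\partial_z+b/2$ and boundary condition $Q\psi(z_0)=0$. For
$\rho>0$ the constant $f$ is a normalizable zero mode. Suppose that $\psi$ is a
normalizable mode of mass $p>0$, and let $\chi=Q\psi$. Then $\chi\neq0$, $\chi(z_0)=0$
and $\|Q^\dagger\chi\|=p\|\chi\|$, so that
\be
p\,\|\chi\|^2\ge\langle\chi,Q^\dagger\chi\rangle=\frac12\int b\,\chi^2dz
\ge m_g\|\chi\|^2\,.
\ee
The case $p=m_g$ would require $Q^\dagger\chi=p\chi$. This first-order equation and
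$\chi(z_0)=0$ force $\chi=0$. Hence, for $\rho>0$, \emph{the spectrum consists of the
zero mode and a continuum starting at $m_g=\alpha\rho/2$}. For $\rho=0$ there is no gap.

From now on $f$ is the outgoing solution, normalized to $f(z_0)=1$, and
\be
r=\frac{\dot f}{f}\,,\qquad r(\infty)=m_g+iq\,,\qquad \Pi(p)=r(z_0)\,.
\ee
The flux $w|f|^2\im r$ is conserved and positive, and it equals $\im\Pi$. Let $g_N$ be
the solution with $g_N(z_0)=1$ and $\dot g_N(z_0)=0$. The Green's function of the
operator in Eq.~(\ref{eq:eom}) is
\be
G(z,z';p)=\frac{g_N(z_<)\,f(z_>)}{\Pi(p)}\,,\qquad G(z_0,z_0;p)=\frac1{\Pi(p)}\,.
\label{eq:G}
\ee
Thus $\Pi$ is the UV-brane self-energy. In pure AdS$_5$ with the same $k_0$ one has
$z_0=1/k_0$ and $f\propto z^\nu H^{(1)}_\nu(pz)$, with $\nu=(\alpha+1)/2$. We use this
case to normalize the spectral function,
\be
R(p)=\frac{\im\Pi}{\im\Pi_{\rm AdS}}\,,\qquad
\im\Pi_{\rm AdS}=\frac{2k_0}{\pi\,|H^{(1)}_\nu(p/k_0)|^2}\,.
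\label{eq:R}
\ee
For gauge bosons with $p\ll k_0$, $\im\Pi_{\rm AdS}\simeq\pi p^2/2k_0$, and $R$ is the
analogue of the hadronic $R$-ratio in units of its conformal value.

We now fix $m_g<p<\alpha k_0/2$. There is then a turning point $z_*$ with $b(z_*)=2p$,
and we treat its two sides separately.

\subsection{The infrared region}
\label{sec:IR}

To every real solution $g$ of Eq.~(\ref{eq:eom}) we associate the energy
\be
E=w\left(\dot g^2-b\,g\dot g+p^2g^2\right),\qquad \dot E=-\dot b\,w\,g\dot g\,.
\label{eq:E}
\ee
The second relation follows from $\ddot g=b\dot g-p^2g$. Writing
$E=w(\dot g\pm pg)^2\mp(2p\pm b)\,wg\dot g$, we obtain the two identities
\be
\frac{d}{dz}\,\frac{E}{2p\pm b}=\mp\,\dot b\;\frac{w\,(\dot g\pm pg)^2}{(2p\pm b)^2}\,.
\label{eq:id}
\ee
Since $\dot b\le0$, the ratio $E/(2p+b)$ never decreases, and $E/(2p-b)$ never increases
where $b<2p$. Therefore $E$ has a finite limit $E_\infty$, and
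\be
\frac{p+m_g}{p+b/2}\,E(z)\;\le\;E_\infty\;\le\;\frac{p-m_g}{p-b/2}\,E(z)\,.
\label{eq:Ebounds}
\ee
The first inequality holds for all $z$, and the second one for $b(z)<2p$.

The limit $E_\infty$ is related to the outgoing wave. The quantity
$w|\dot g-rg|^2/\im r$ is the squared modulus of the Wronskian $w(f\dot g-\dot fg)$
divided by the flux, so it does not depend on $z$. At large $z$ the form $E$ is
uniformly positive definite, so $wg^2$ and $w\dot g^2$ are bounded. Also
$2\re r-b\to0$ and $|r|^2\to p^2$. Taking $z\to\infty$ we find
\be
E_\infty=q\,\frac{w\,|\dot g-rg|^2}{\im r}\qquad\text{at every }z\,.
\label{eq:Einf}
\ee
Let us apply Eqs.~(\ref{eq:Ebounds}) and (\ref{eq:Einf}) to the solution that has $g=0$
and $\dot g=1$ at a given point. The result is
\be
\frac{p-b/2}{\tau}\le\im r\le\tau\,(p+b/2)\qquad\text{wherever }b<2p\,.
\label{eq:imr}
\ee

At the turning point $E(z_*)=w(\dot g-pg)^2$. Evaluating Eq.~(\ref{eq:Einf}) at $z_0$
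and the first inequality of Eq.~(\ref{eq:Ebounds}) at $z_*$, we get for every real
solution
\be
w\,(\dot g-pg)^2\Big|_{z_*}\le2p\tau\,\frac{|\dot g(z_0)-\Pi\,g(z_0)|^2}{\im\Pi}\,.
\label{eq:key}
\ee
This inequality retains nothing of the geometry beyond $z_*$ except the value of $m_g$.

\subsection{The ultraviolet region}
\label{sec:UV}

Let $g_D$ be the solution with $g_D(z_0)=0$ and $\dot g_D(z_0)=1$, and let $D^2$ be its
energy at $z_*$. We will show that $D^2$ is smallest in AdS$_5$.

The ratio $s=g_D/\dot g_D$ starts from zero and satisfies
\be
\dot s=P(s,b)\,,\qquad P(s,b)\equiv1-bs+p^2s^2=\frac{E}{w\dot g_D^2}\,.
\ee
As long as $0\le s<1/p$ we have $\dot E\ge0$, so that $E\ge E(z_0)=1$ and $P>0$. The
ratio $s$ then increases. It cannot reach $1/p$ on $[z_0,z_*]$, because
$P(1/p,b)=2-b/p\le0$ there. Hence $0\le s<1/p$ and $P>0$ on the whole interval, and
\be
\frac{d\log E}{dz}=-\dot b\,\frac{s}{P(s,b)}\,.
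\label{eq:logE}
\ee

Let $\bar s(b)$ be the same ratio in AdS$_5$, regarded as a function of $b$. There
$\dot b=-b^2/\alpha$, so $d\bar s/db=-\alpha P(\bar s,b)/b^2$ and $\bar s(\alpha k_0)=0$.
In a general subcritical background $\dot b=-(1-\epsilon)b^2/\alpha$, and therefore
\be
\frac{d}{dz}\,\bar s(b(z))=(1-\epsilon)\,P(\bar s,b)\le P(\bar s,b)\,.
\ee
This is where the null energy condition enters. The comparison principle for
first-order equations gives $s(z)\ge\bar s(b(z))$. Now $P/s=1/s+p^2s-b$ decreases with
$s$ on $(0,1/p)$, and it is positive at $s(z)$. Thus $s/P(s,b)\ge\bar s/P(\bar s,b)$, and
integrating Eq.~(\ref{eq:logE}) we find
\be
\log D^2\ge\int_{2p}^{\alpha k_0}\frac{\bar s}{P(\bar s,b)}\,db=\log D^2_{\rm AdS}\,.
\ee

In AdS$_5$ the turning point is $z_*=\alpha/2p$, the weight is $w=(z_0/z)^\alpha$, and
\be
g_D=\frac\pi2\,z_0^{1-\nu}z^\nu\left[J_\nu(pz_0)Y_\nu(pz)-Y_\nu(pz_0)J_\nu(pz)\right].
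\ee
Using $\partial_z[z^\nu Z_\nu(pz)]=pz^\nu Z_{\nu-1}(pz)$ for $Z=J,Y$, we arrive at
\be
D^2\ge D^2_{\rm AdS}=\frac{\pi^2\alpha p}{8k_0}\,\mathcal D^2\,,
\label{eq:D}
\ee
where
\be
\mathcal D=Y_\nu\!\left(\tfrac p{k_0}\right)
\left[J_{\nu-1}(\tfrac\alpha2)-J_\nu(\tfrac\alpha2)\right]
-J_\nu\!\left(\tfrac p{k_0}\right)
\left[Y_{\nu-1}(\tfrac\alpha2)-Y_\nu(\tfrac\alpha2)\right].
\ee

We also need the real solution with $\dot g=pg$ at $z_*$. Its logarithmic derivative
$r_*$ obeys $\dot r_*=-(r_*^2-br_*+p^2)$. On $[z_0,z_*]$ the right-hand side is
nonnegative at $r_*=p$ and negative at $r_*=0$. Integrating backward from $z_*$, $r_*$
therefore stays in $(0,p]$. Since $\partial_z(wr_*)=-w(r_*^2+p^2)$, its value on the UV
brane satisfies
\be
\Pi_*\equiv r_*(z_0)\ge p^2\int_{z_0}^{z_*}w\,dz\,.
\label{eq:Pistar}
\ee

\subsection{The spectral function}

The quantity $\sqrt w(\dot g-pg)$ at $z_*$ is linear in the data at $z_0$, and it vanishes
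when $\dot g(z_0)=\Pi_*g(z_0)$. So the left-hand side of Eq.~(\ref{eq:key}) is
$D^2[\dot g(z_0)-\Pi_*g(z_0)]^2$. We take $g(z_0)=t$ and $\dot g(z_0)=1+\Pi_*t$, with $t$
real, and obtain
\be
D^2\,\im\Pi\le2p\tau\,\left|1-t\,(\Pi-\Pi_*)\right|^2\,.
\ee
The minimum over $t$ of the last factor is $(\im\Pi)^2/|\Pi-\Pi_*|^2$. Together with
Eq.~(\ref{eq:D}), this gives our main result.

\emph{In every subcritical background, for every $\alpha>0$ and $m_g<p<\alpha k_0/2$, the
self-energy lies in a disc of diameter $d$ that touches the real axis at $\Pi_*$:}
\be
|\Pi-\Pi_*|^2\le d\,\im\Pi\,,\qquad d=\frac{16\,k_0\,\tau}{\pi^2\alpha\,\mathcal D^2}\,.
\label{eq:disc}
\ee
\emph{In particular $\im\Pi\le d$, that is,}
\be
\boxed{\;R(p)\le\frac{8\,|H^{(1)}_\nu(p/k_0)|^2}{\pi\alpha\,\mathcal D^2}\,
\sqrt{\frac{p-m_g}{p+m_g}}\;}
\label{eq:main}
\ee
For $p\ll k_0$ the function $Y_\nu(p/k_0)$ dominates both $H^{(1)}_\nu$ and $\mathcal D$.
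The prefactor then becomes the constant $C_\alpha$ of Eq.~(\ref{eq:intro}), up to relative
corrections of order $(p/k_0)^{\alpha+1}$. For a TeV continuum and a Planckian $k_0$ they
are negligible.

\subsection{Optimality}
\label{sec:optimal}

Let us fix $\alpha$, $k_0$, $\rho>0$ and $p$. By Eq.~(\ref{eq:Einf}),
$\im\Pi=q/E_\infty$ for the solution $g_D$. The bound is approached if
$D^2=D^2_{\rm AdS}$ and if $E/(2p+b)$ is almost constant beyond $z_*$. The first condition
is met by taking $\epsilon=0$ up to $z_*$.

To meet the second, we lower $b$ from $2p$ to $2m_g$ in $N$ equal steps. Each step is a
slice with $\epsilon=0$. Its length is $O(1/N)$, because $|\dot b|\ge4m_g^2/\alpha$ on it.
Between steps we insert plateaus with $\epsilon=1$, on which $b$ and $E$ are constant. On
a plateau $b<2p$, so $g_D$ oscillates, and we can end the plateau at a point where
$\dot g_D+pg_D=0$. After the last step we set $\epsilon=1$ forever.

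By Eq.~(\ref{eq:id}), the first step raises $E/(2p+b)$ by $O(1/N)$. Each later step starts
with $\dot g_D+pg_D=0$, and hence with $w(\dot g_D^2+p^2g_D^2)\le E$. The coefficients of
Eq.~(\ref{eq:eom}) are bounded uniformly in $N$, so $w(\dot g_D+pg_D)^2=O(E/N^2)$ during the
step. Such a step multiplies $E/(2p+b)$ by $1+O(N^{-3})$. Altogether
\be
E_\infty=\frac{p+m_g}{2p}\,D^2_{\rm AdS}\left[1+O(1/N)\right],\qquad
\im\Pi=d\left[1+O(1/N)\right].
\ee

The staircase can be smoothed. We replace $b$ by a smooth function with the same end
values and $0<\epsilon<1$, changing $\dot b$ by an arbitrarily small amount in $L^1$. The
effect on $E_\infty$ is arbitrarily small, by continuous dependence on a finite interval and
by Eq.~(\ref{eq:Ebounds}) beyond it. Then $\dot{\bp}=\sqrt\epsilon\,a$ and $U=e^Aa$ define a
smooth superpotential with $0<\beta<1$. Hence \emph{the right-hand side of
Eq.~(\ref{eq:main}) is the supremum of $R(p)$ over smooth subcritical single-field models
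with the given $k_0$ and $\rho$}. As $p\to m_g$ a single step suffices. The piecewise model
of Ref.~\cite{AGF} thus has the steepest onset of the continuum that the class allows.

The condition $\epsilon\le1$ is also optimal. Suppose that some value $\epsilon_{\max}>1$ is
allowed, so that $b$ can rise, and choose $2m_g<b_-<b_+<2p$. A staircase descending from
$b_+$ to $b_-$ as above multiplies $E$ by $(2p+b_-)/(2p+b_+)$ in the limit of many steps. We
can climb back with steps that have $\epsilon=\epsilon_{\max}$ and start at $\dot g_D=pg_D$.
By the other identity in Eq.~(\ref{eq:id}), this multiplies $E$ by $(2p-b_+)/(2p-b_-)$. Both
factors are smaller than one. Repeating the cycle before the final descent makes
$E_\infty$ as small as we like. So \emph{for any $\epsilon_{\max}>1$, $R(p)$ is unbounded at
fixed $k_0$, $\rho$ and $p$}.

\subsection{Bulk Green's functions}
\label{sec:bulk}

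At coincident points Eq.~(\ref{eq:G}) gives $G^{-1}=w\,(r-\dot g_N/g_N)$. Since $g_N$ is real,
$|G(z,z;p)|\le1/(w\im r)$. For $z<z'$ we multiply by $|f(z')/f(z)|$, and use flux conservation
and Eq.~(\ref{eq:imr}). At points where $b<2p$ the result is
\be
|G(z,z';p)|^2\le B(z)B(z')\,,\qquad B(z)=\frac{\tau}{w(z)\,[p-b(z)/2]}\,.
\label{eq:bulk}
\ee

This argument only requires that $b=-\dot w/w$ be nonincreasing beyond $z_<$. It holds for any
real boundary or jump conditions at $z\le z_<$, so it also applies to the two scalars of
Ref.~\cite{MQ}. In that model, with $u=k(y_s-y)$, one has $e^{-A}=\rho ue^u/k$ and
$\epsilon=(1+u)^{-2}$. The radion obeys Eq.~(\ref{eq:eom}) with weight $e^{-3A}\epsilon$. The
Higgs fluctuation, divided by $h=e^{a_Hky}$, obeys it with weight $e^{-3A}h^2$. The
corresponding functions $b$ are
\be
b_\xi=\rho e^u\left(3u+1+\frac2{1+u}\right),\qquad
b_H=\rho e^u\left[3-(2a_H-3)u\right],
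\ee
and both tend to $3\rho$. The first decreases with $z$ everywhere. For $3/2<a_H<3$, the second
does so when $u\le(6-2a_H)/(2a_H-3)$. For the benchmark $a_H=2.4$ of Ref.~\cite{MQ} this is
$u\le2/3$, which includes its IR brane at $u\simeq0.57$. In these ranges Eq.~(\ref{eq:bulk})
holds for the radion and the Higgs boson, with $m_g=3\rho/2$.

\section{A solvable model}
\label{sec:solvable}

We now take $U=k\cosh\bp$, the critical member of the family of Ref.~\cite{CG}. With $x=\rho z$
and $x_0=\rho z_0=\bar v_0>0$, the background is
\be
\bp=x\,,\qquad e^{-A}=\frac{\rho}{k\sinh x}\,,\qquad \rho=k\sinh x_0\,,\qquad
e^{ky}=\frac{\tanh(x/2)}{\tanh(x_0/2)}\,.
\ee
Then $a=\rho\coth x$, $\epsilon=\tanh^2x$ and $ky_s=\log\coth(x_0/2)$. The geometry is smooth,
subcritical, and AdS$_5$ for $x\ll1$, while the dilaton is exactly linear. A TeV gap requires a
very small $\bar v_0$. This value is protected by the bulk symmetry $\bp\to-\bp$, as in
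Ref.~\cite{Relevant}, but it is not generated from numbers of order one as it is in
Ref.~\cite{MQ}.

\subsection{Gauge bosons, fermions and the graviton}

Eq.~(\ref{eq:eom}) becomes a Jacobi equation~\cite{Koornwinder},
$f_{xx}-\alpha\coth x\,f_x+(p/\rho)^2f=0$. We define
$\delta=\sqrt{\alpha^2/4-p^2/\rho^2}$, which equals $-i\lambda$ above threshold, with
$\lambda=q/\rho$. Inserting $f=\sum_jc_je^{(\alpha/2-\delta-2j)x}$ gives the recursion
\be
j(j+\delta)\,c_j=(j-1-\tfrac\alpha2)(j-1+\delta-\tfrac\alpha2)\,c_{j-1}\,.
\ee
The outgoing solution is therefore
\be
f\propto e^{(\alpha/2-\delta)x}\,
{}_2F_1\!\left(-\tfrac\alpha2,\delta-\tfrac\alpha2;1+\delta;e^{-2x}\right).
\label{eq:f}
\ee
A second solution follows from $\delta\to-\delta$, with a limit understood at integer $\delta$.
This fixes $g_N$, and so $G(z,z';p)$ at all points. The function $w\dot f$ solves the same equation
with $\alpha\to-\alpha$. Matching the leading exponentials we find, with $t_0=e^{-2x_0}$,
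\be
\Pi=\rho\left(\tfrac\alpha2-\delta\right)(1-t_0)^\alpha\,
\frac{{}_2F_1(\frac\alpha2,\delta+\frac\alpha2;1+\delta;t_0)}
{{}_2F_1(-\frac\alpha2,\delta-\frac\alpha2;1+\delta;t_0)}\,.
\label{eq:Piexact}
\ee

The flux of the solution (\ref{eq:f}) is $(2\rho/k)^\alpha q$. For $\rho,p\ll k$ its value at
$x_0$ follows from Gauss's formula for ${}_2F_1$ at unit argument. Using
$\im\Pi_{\rm AdS}\simeq\pi p\,(p/2k)^\alpha/\Gamma(\nu)^2$ and the duplication formula, we get
\be
R=\frac qp\left(\frac\rho p\right)^\alpha
\left|\frac{\Gamma(1+\frac\alpha2+i\lambda)}{\Gamma(1+i\lambda)}\right|^2.
\ee
For gauge bosons and the graviton this is elementary,
\be
R_A=\tanh\pi\lambda\,,\qquad R_h=\left(1-\frac{2\rho^2}{p^2}\right)\tanh\pi\lambda\,.
\ee
Near threshold $R_A\simeq\pi\tau$ and $R_h\simeq\pi\tau/3$, in agreement with
Eq.~(\ref{eq:intro}).

For $\alpha=1$ the numerator of Eq.~(\ref{eq:Piexact}) is logarithmic at $t_0=1$. Its standard
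expansion gives, for $\rho,|p|\ll k$,
\be
G_A(z_0,z_0;p)=\frac{k}{p^2\left[ky_s-\gamma_E-\Psi(\frac12+\delta)\right]}\,,
\label{eq:GA}
\ee
where $\Psi$ is the digamma function. Since
$\im\Psi(\zeta)=\im\zeta\sum_{n\ge0}|\zeta+n|^{-2}$, the bracket can vanish only at real $\delta$.
So Eq.~(\ref{eq:GA}) has no complex poles on either Riemann sheet. The infinite set of broad
resonances found in Ref.~\cite{AGF} is therefore not a necessary feature of a gapped continuum.

\subsection{The radion}

Let $F$ be the scalar perturbation of the metric, and let $Y=e^{-2A}F$. Its equation and UV boundary
condition are~\cite{CGK,DMQS}
\be
\partial_y\!\left(\frac{e^{2A}}{A''}\,Y'\right)
+\left(\frac{p^2e^{2A}}{A''}-2\right)e^{2A}Y=0\,,\qquad
\left[\dot Y+\frac{p^2}{\bar\gamma}\,Y\right]_{z_0}=0\,,
\ee
where $\bar\gamma>0$ measures the stiffness of the UV brane potential. In this background
$A''=\rho^2e^{2A}$, so that
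\be
\ddot Y+a\dot Y+\tilde p^{\,2}\,Y=0\,,\qquad \tilde p^{\,2}=p^2-2\rho^2\,.
\ee
This is the equation obeyed by $e^{-A}\dot f$ for a gauge boson of momentum $\tilde p$. The threshold
is $\rho^2/4+2\rho^2=9\rho^2/4$, and $\dot Y/Y=-\tilde p^{\,2}f/\dot f$. The boundary Green's function
of $Y$ is then exactly
\be
G_Y(z_0,z_0;p)=\left[\frac{p^2}{\bar\gamma}-\tilde p^{\,2}\,G_A(z_0,z_0;\tilde p)\right]^{-1}.
\label{eq:GY}
\ee

At and below threshold, $Y$ is the Legendre function $Q_{\delta-1/2}(\cosh x)$ with
$\delta=\sqrt{9/4-p^2/\rho^2}$, which is positive and decreasing in $x$. Moreover $\dot Y/Y$ at $z_0$
grows with $p^2$, at the rate $\int e^AY^2dz/Y(z_0)^2$. The bracket in Eq.~(\ref{eq:GY}) is thus negative
for $p^2\le0$ and increasing up to the threshold. There is no tachyon and at most one isolated radion. By
Eq.~(\ref{eq:GA}), for $\rho\ll k$ this radion exists when
$\bar\gamma<(9\rho^2/4k)(ky_s+2\log2)$.

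\subsection{The Higgs boson}

We keep the bulk Higgs mass of Ref.~\cite{MQ}, $M^2=a_Hk\,(a_Hk-4A')$, for which $h=e^{a_Hky}$ solves the
bulk equation at $p=0$. A fluctuation $hf_H$ then obeys Eq.~(\ref{eq:eom}) with
$b=\rho\,(3\cosh x-2a_H)/\sinh x$. In the variable $\zeta=-\sinh^2(x/2)$ this reads
\be
\zeta(1-\zeta)f_H''+(a_H-1+2\zeta)f_H'-\frac{p^2}{\rho^2}\,f_H=0\,.
\ee
It is a hypergeometric equation. With $\delta=\sqrt{9/4-p^2/\rho^2}$, the outgoing solution is
\be
f_H=(-\zeta)^{3/2-\delta}\,
{}_2F_1\!\left(\delta-\tfrac32,\delta+\tfrac12-a_H;1+2\delta;1/\zeta\right),
\ee
and a second one is obtained from $\delta\to-\delta$. Let $g$ be the combination that satisfies the Robin
condition set by the UV brane mass. The Green's function without the IR brane is
$G^0=g(z_<)f_H(z_>)/[w(g\dot f_H-\dot gf_H)]$. The IR brane potential adds a term $-\mu\,\delta(z-z_1)$ to
the operator, and the full Green's function is
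\be
G_H(z,z')=G^0(z,z')+\frac{\mu\,G^0(z,z_1)\,G^0(z_1,z')}{1-\mu\,G^0(z_1,z_1)}\,.
\ee
The propagator of the Higgs field itself is $h(z)h(z')G_H$.

\section{Phenomenological aspects}
\label{sec:pheno}

The gaps and optimal constants are collected in Tab.~\ref{tab}.
\begin{table}[ht]
\centering
\begin{tabular}{||c||c|c|c||}
\hline\hline
Field & Gauge boson & Fermion & Graviton\\
\hline
$\alpha$ & $1$ & $2c_\psi$ & $3$\\
$m_g$ & $\rho/2$ & $c_\psi\rho$ & $3\rho/2$\\
$C_\alpha$ & $5.25$ & Eq.~(\ref{eq:intro}) & $7.99$\\
\hline\hline
\end{tabular}
\caption{\it Mass gaps and optimal constants for subcritical backgrounds.}
\label{tab}
\end{table}
A Breit-Wigner contribution to $R$ with area $\Delta M$ and full width $\Gamma$ has height
$2\Delta M/\pi\Gamma$. Eq.~(\ref{eq:intro}) therefore requires
\be
\Gamma\ge\frac{2\,\Delta M}{\pi C_\alpha\tau}\,,
\ee
which is $0.12\,\Delta M/\tau$ for gauge bosons. In a hard-wall model $\Delta M$ is of the order of the level
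spacing. A resonance of that strength cannot be narrow in any subcritical background.

Let us now consider, as in Ref.~\cite{MQ}, the $s$-channel process $q\bar q\to g^*\to Q\bar Q$ at
$p=\sqrt{\hat s}\ll k_0$, with $\rho>0$. For quarks localized at $z$ and $z'$, its ratio to the SM cross section is
$|y_sp^2G_A(z,z';p)|^2$.

We first place all quarks on the UV brane. For $\alpha=1$ the integral in Eq.~(\ref{eq:Pistar}) is the proper distance
$y_*$ to the turning point. The disc (\ref{eq:disc}) then gives
\be
\re\Pi\ge p^2y_*-\frac d2\,,\qquad \frac d2\simeq\frac{\pi C_1}{4}\,\frac{\tau p^2}{k_0}\,,
\qquad \frac{\pi C_1}{4}<4.13\,.
\ee
To estimate $y_*$ we use $(1/A')'=-\epsilon$ and $(\log a)'=-(1-\epsilon)A'$, which combine into
$dy=-d(1/A')-(d\log a)/A'$. Since $A'\ge k_0$ and $a(z_*)/\rho=p/m_g$, integration from the turning point to the
singularity yields $k_0(y_s-y_*)\le1+\log(p/m_g)$. Hence
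\be
\frac{\sigma_{\rm UV}}{\sigma_{\rm SM}}\le
\left[1-\frac{1+\log(p/m_g)+4.13\,\tau}{k_0y_s}\right]^{-2},
\label{eq:xsec}
\ee
whenever the bracket is positive. The benchmark of Ref.~\cite{MQ} has $k_0y_s=32.55$. For any subcritical geometry with
this volume, the ratio is below $1.31$ at $p=2m_g$ and below $1.63$ at $p=10\,m_g$.

Next let $Q$ live on the IR brane, and let $a_1=a(z_1)<2p$ and $\bar\rho=k_0e^{-A(z_1)}$. The cross section is that of the
previous case multiplied by $|f(z_1)|^2=\im\Pi/(w\im r)|_{z_1}$. From Eq.~(\ref{eq:imr}),
\be
\frac{\pi R\,p^2}{2\bar\rho\,\tau\,(p+a_1/2)}\le\frac{\sigma_{\rm IR}}{\sigma_{\rm UV}}
\le\frac{\pi R\,p^2\,\tau}{2\bar\rho\,(p-a_1/2)}\,.
\ee
For $p\gg a_1$ both sides approach $\pi Rp/2\bar\rho$. This accounts for the enhancement of order ten at $p\sim10\rho$ found
numerically in Ref.~\cite{MQ}. Since $R$ is bounded, $\sigma_{\rm IR}/\sigma_{\rm UV}$ grows at most linearly with $p$ in any
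subcritical model. Finally, when both quark pairs live on the IR brane, Eq.~(\ref{eq:bulk}) gives
\be
\frac{\sigma}{\sigma_{\rm SM}}\le
\left[\frac{k_0y_s\,\tau\,p^2}{\bar\rho\,(p-a_1/2)}\right]^2.
\ee

\section{Conclusions}
\label{sec:conclusions}

We have extended the gapped continuum of Ref.~\cite{MQ} from one superpotential to all superpotentials that are nowhere steeper
than the linear dilaton one. In this class the gap is given by Eq.~(\ref{eq:rho}), and gauge bosons, fermions and the graviton have
no massive bound states. Their self-energies are confined to the disc (\ref{eq:disc}), and their spectral functions obey the bound
(\ref{eq:main}). The bound is optimal at every momentum, and it disappears as soon as a steeper superpotential is allowed. The absence
of strong narrow resonances is thus guaranteed by the condition $\epsilon\le1$ along the whole flow, and not by the gap alone. We have
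also given closed forms for the propagators of all five sectors in a smooth solution of the Einstein-scalar equations.

Some limitations remain. The bound does not make the continuum featureless, since the staircases of Sec.~\ref{sec:optimal} produce
peaks of five times the conformal value. The cross section bounds follow from it, but we do not claim that they are optimal. For the
radion and the Higgs boson we have obtained the bulk bound under a monotonicity condition, and exact results only in the solvable model.
We have not included the bulk masses of the $W$ and $Z$ bosons, nor loop corrections. It would be interesting to find the optimal
constant in the smaller class where $\epsilon$ grows monotonically toward the IR, which excludes the staircases and still contains
the models of Refs.~\cite{MQ,AGF}.

\end{document}
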